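# Independent Extension in DQRAT and QRAT without New Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chew and Peitl proved that the DQBF proof system DQRAT becomes p-equivalent to Independent Extended QU-Resolution (IndExtQURes) when it is given their new dependency scheme $\mathcal D^{\forall\mathrm{pure}}$. They left open whether the new scheme is needed. We show that it is not. The original DQRAT is p-equivalent to IndExtQURes, and remains so when its scheme is weakened to the standard dependency scheme. With the trivial scheme it is incomplete.

We then determine the strength of these systems on QBFs. They are p-equivalent to the sequent calculus G, and also to QRAT, provided QRAT may add fresh variables of both quantifier types. Finally, we prove the conjecture of Chew and Peitl that these systems p-simulate long-distance Q-resolution with $\mathcal D^{\forall\mathrm{pure}}$.

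**Keywords:** DQBF, QBF, Proof Systems, Dependency Schemes, QRAT, Sequent Calculus

## 1 Introduction

Independent extension [8] accounts for most known reasoning techniques for quantified Boolean formulas (QBF) and dependency quantified Boolean formulas (DQBF). We ask what a checking format needs in order to match it, and find that the existing inference rules suffice. A proof system with clause deletion can afford to expand a universal variable throughout the formula, because it can fold the two halves back together before the next expansion. We use this to simulate independent extension, first in DQRAT and then, with more work, in QRAT.

### 1.1 Background

QRAT [11] is a checking format for QBF, and Blinkhorn's DQRAT [5] generalises it to DQBF. One rule of DQRAT shrinks dependency sets as permitted by a dependency scheme. We write DQRAT($\mathcal D$) for the version that uses the scheme $\mathcal D$. Four schemes concern us, with smaller schemes removing more dependencies:

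$$\mathcal D^{\forall\mathrm{pure}}\subseteq\mathcal D^{\mathrm{rrs}}\subseteq\mathcal D^{\mathrm{std}}\subseteq\mathcal D^{\mathrm{trv}}.$$

Blinkhorn's system is DQRAT($\mathcal D^{\mathrm{rrs}}$).

Chew and Peitl [8] introduced IndExtQURes and showed that it p-simulates DQRAT, which they suspected to be weaker. In [9] they introduced $\mathcal D^{\forall\mathrm{pure}}$ and proved that DQRAT($\mathcal D^{\forall\mathrm{pure}}$) is p-equivalent to IndExtQURes. The same question for Blinkhorn's system is stated there as open. On QBFs, IndExtQURes p-simulates G [8] and G p-simulates QRAT [7]. To our knowledge neither converse was known.

We prove the following.

1. DQRAT($\mathcal D$) is p-equivalent to IndExtQURes for every $\mathcal D$ between $\mathcal D^{\forall\mathrm{pure}}$ and $\mathcal D^{\mathrm{std}}$, in particular for $\mathcal D^{\mathrm{rrs}}$ (Corollary 6).
2. The range cannot be extended to $\mathcal D^{\mathrm{trv}}$, because DQRAT($\mathcal D^{\mathrm{trv}}$) is incomplete (Theorem 9).
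3. On QBFs, the systems in item 1 are p-equivalent to G and to QRAT (Corollary 18). Here QRAT must be allowed to add fresh universal variables. Without them it cannot be as strong as G unless extended resolution p-simulates G on propositional formulas.
4. IndExtQURes p-simulates LD-Q($\mathcal D^{\forall\mathrm{pure}}$)-Res, as conjectured in [9]. Ordinary extension suffices for this (Theorem 20).

### 1.2 Related Work

The standard scheme is due to Samer and Szeider [18] and the reflexive resolution path scheme to Slivovsky and Szeider [19]. Wimmer et al. [21] lifted them to DQBF.

Several of our ingredients are known. Simulating expansion by defining copies of variables and then deleting the definitions goes back to Heule, Seidl and Biere [11]; see also [5, 14]. Adding and then eliminating blocked literals is used in [12]. Merging two recursive calls with one universal variable is the device of Stockmeyer and Meyer [20]. Expressing the value of a quantified formula by independent extension follows the simulation of G in [8]. The invariant behind our incompleteness result is a possibilistic no-signalling condition [1], and our example is in effect the box of Popescu and Rohrlich [17].

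For long-distance resolution, polynomial-time strategy extraction was shown for $\mathcal D^{\mathrm{rrs}}$ in [16] and for $\mathcal D^{\forall\mathrm{pure}}$ in [9]. Chew [6] turned the former into a p-simulation by formalising it, using a method of [4]. Section 5 follows this plan for $\mathcal D^{\forall\mathrm{pure}}$.

## 2 Preliminaries

### 2.1 Propositional Logic

Clauses are sets of literals and CNFs are sets of clauses. Except for the long-distance derivations of Section 5, tautological clauses are never kept. We write $\psi[x:=c]$ for the result of substituting a literal or constant $c$ for $x$ and simplifying. We write $\psi\vdash_1\bot$ if unit propagation refutes $\psi$.

The function $\mathrm{ite}(c,a,b)$ equals $a$ if $c$ is true and $b$ otherwise. An equivalence such as $z\leftrightarrow\mathrm{ite}(c,a,b)$ stands for its usual clauses, and is read coordinatewise for tuples.

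A *short proof* is an extended resolution derivation that can be constructed in polynomial time, with formulas represented by extension variables. Since extended resolution is p-equivalent to extended Frege, we describe short proofs by ordinary propositional arguments.

### 2.2 Quantified Formulas

A DQBF $\Pi\phi$ has a CNF matrix $\phi$ and a prefix $\Pi$. The prefix declares each variable universal or existential, and gives each existential $x$ a set $D_x$ of universal variables. The DQBF is true if there are functions $f_x$ of the variables $D_x$ that satisfy $\phi$ under every universal assignment. A QBF has a linear prefix, and $D_x$ consists of the universal variables left of $x$.

We put $D_u=\{u\}$ for universal $u$, and extend $D$ to literals and clauses by taking unions. A variable $z$ *depends on* $u$ if $u\in D_z$.

In a DQBF, $z$ is *outer to* an existential variable $x$ if $D_z\subseteq D_x$. A variable $z\ne u$ is outer to a universal variable $u$ if $D_z\subseteq D_x\setminus\{u\}$ for every existential $x$ that depends on $u$. If a clause $B$ contains $\bar l$, its *outer part* $O_l(B)$ consists of the other literals of $B$ whose variables are outer to $\mathrm{var}(l)$.

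### 2.3 Dependency Schemes

A dependency scheme maps a DQBF, in polynomial time, to a set of pairs $(u,x)$ with $x$ existential and $u\in D_x$. Let $S_u$ be the set of existential variables that depend on $u$.

- $\mathcal D^{\mathrm{trv}}$ contains all such pairs.
- $\mathcal D^{\mathrm{std}}$ contains $(u,x)$ if some chain of clauses leads from a clause mentioning $u$ to a clause mentioning $x$, where consecutive clauses share a variable of $S_u$.
- For a literal $l$ on $u$, let $L(l)$ be the least set that contains the $S_u$-literals of all clauses containing $l$ and has the following closure property: if $p\in L(l)$, $\bar p\in C\in\phi$ and $\bar l\notin C$, then all $S_u$-literals of $C$ other than $\bar p$ are in $L(l)$. Then $\mathcal D^{\forall\mathrm{pure}}$ contains $(u,x)$ if some literal $p$ on $x$ has $p\in L(u)$ and $\bar p\in L(\bar u)$.
- $\mathcal D^{\mathrm{rrs}}$ is defined in the same way, without the condition $\bar l\notin C$.

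### 2.4 Proof Systems

**IndExtQURes** [8] derives clauses from the matrix by the following rules.

- (Res) Resolve on any variable.
- (Red) From $C\vee l$ derive $C$, if $l$ is universal and $\mathrm{var}(l)\notin D_C$.
- (IndExt) For a conjunction $\alpha$ of universal literals and literals $y_1,y_2$, add the clauses of $\alpha\to(v\leftrightarrow\neg(y_1\wedge y_2))$. Here $v$ is a fresh existential variable with $D_v=(D_{y_1}\cup D_{y_2})\setminus D_\alpha$.
- Add a fresh variable to the prefix.

When simulating this system we also allow weakening. Tautologies can then be discarded, since a non-tautological resolvent with a tautological premise contains the other premise.

**DQRAT($\mathcal D$)** transforms a DQBF until the empty clause appears. We use the formulation in [9]. Below, $\phi$ is the current matrix without the clause being added or changed.

- (ATA) Add $C$ if $\phi\wedge\bar C\vdash_1\bot$.
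- (Del) Delete any clause.
- (UR) Replace $C\vee l$ by $C$, under the condition of (Red).
- (RAT$_\exists$) Add $C\vee l$, with $l$ existential, if $\phi\wedge\bar C\wedge\bar l\wedge\overline{O_l(B)}\vdash_1\bot$ for all $B\in\phi$ containing $\bar l$.
- (RAT$_\forall$) Replace $C\vee l$ by $C$, with $l$ universal, if $\phi\wedge\bar C\wedge l\wedge\overline{O_l(B)}\vdash_1\bot$ for all $B\in\phi$ containing $\bar l$.
- (BPM) Add variables to the prefix, leaving the existing dependency sets unchanged.
- ($\mathcal D$) Change the dependency sets in any way that retains all pairs that $\mathcal D$ assigns to the current DQBF.

**QRAT** [11] works with a linear prefix. It has ATA, Del and two corresponding RAT rules, in which "outer" refers to the prefix order. We only use that a variable is outer to every variable on its right.

QRAT also has extended universal reduction (EUR), of which we need a special case. A universal literal $l$ may be removed from a clause if no chain of clauses, linked by shared existential variables right of $l$, leads from that clause to one containing $\bar l$.

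Conventions on new variables in QRAT vary. We allow fresh variables of either type to be added to the prefix. Our simulation only appends them at the right end, before the first inference.

**G** is the quantified propositional sequent calculus [15]. A G refutation of a QBF $\Phi$ is a proof of the sequent $\Phi\longrightarrow$.

A system *p-simulates* another if refutations in the latter can be translated in polynomial time into refutations of the same formula in the former. Two systems that p-simulate each other are *p-equivalent*. We use three known simulations.

**Theorem 1.**

(a) IndExtQURes p-simulates DQRAT($\mathcal D^{\forall\mathrm{pure}}$) [9].

(b) On QBFs, IndExtQURes p-simulates G [8, arXiv version].

(c) G p-simulates QRAT [7].

Adding vacuous quantifiers is trivial in G, so (c) is not affected by the convention on new variables.

## 3 P-Equivalence of DQRAT and IndExtQURes

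### 3.1 Definitions and Substitutions

The first two lemmas hold in both DQRAT and QRAT, and use no dependency scheme.

**Lemma 2.** Let $z$ be an existential variable that does not occur in the matrix. Let $f$ be a function of at most three other variables, all outer to $z$. Then the clauses of $z\leftrightarrow f$ can be added.

*Proof.* Add the clauses containing $z$ by RAT$_\exists$, whose condition is vacuous. Each clause containing $\bar z$ clashes with each of these on an argument of $f$, since otherwise some assignment to the arguments would allow no value for $z$. The arguments are outer to $z$, so RAT$_\exists$ adds these clauses too. ∎

We call this *defining* $z$. Resolution and weakening are instances of ATA, so both systems can carry out short proofs.

**Lemma 3.** Let $u$ be universal and let $c$ be a literal on another variable that is outer to $u$. Then the matrix $\psi$ can be replaced by $\psi[u:=c]$ in $O(|\psi|)$ steps.

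*Proof.* Using ATA and Del, weaken every clause containing $u$ by $c$, and every clause containing $\bar u$ by $\bar c$. Drop those that become tautological. Each clause with $u$ now clashes with each clause with $\bar u$ on the outer literal $c$. So RAT$_\forall$ removes $u$ from each clause in turn. After that it removes $\bar u$, with a vacuous condition. ∎

### 3.2 Simulating Independent Extension

The key step produces a variable that equals $w$ whenever a universal literal $l$ holds, but does not depend on $\mathrm{var}(l)$. We expand the whole matrix, remove the dependencies while the two halves are disconnected, and then recover the original matrix.

The standard scheme ignores polarities, so it cannot separate two halves guarded by $u$ and $\bar u$. Instead we detach one copy of the matrix for an *unknown* value $e$ of $u$. We then force $u$ to take the other value in the remaining copy.

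**Lemma 4.** Let $\Pi\psi$ be a DQBF, let $w$ be existential, and let $l$ be a literal on some $u\in D_w$. In $O(|\psi|)$ steps, DQRAT($\mathcal D^{\mathrm{std}}$) derives

$$\Omega\ \ \psi\wedge(\bar l\vee\bar w\vee w')\wedge(\bar l\vee w\vee\bar w').$$

Here $\Omega$ extends $\Pi$ by existential variables only, and one of them is $w'$, with $D_{w'}=D_w\setminus\{u\}$.

*Proof.* Let $X$ consist of $w$ and all existential variables of $\psi$ that depend on $u$.

*Step 1: copy.* By BPM add an existential variable $e$ with $D_e=\{u\}$. For each $x\in X$ add $x^0$ and $x^1$, both with dependency set $D_x$. Define $e\leftrightarrow u$, $x^0\leftrightarrow x$ and $x^1\leftrightarrow x$. By ATA add the clauses of

$$\psi^0=\psi[u:=e,\ X:=X^0]\qquad\text{and}\qquad\psi^1=\psi[X:=X^1].$$

Delete all other clauses, including the definitions.

*Step 2: detach the first copy.* The only existential variables of the matrix that depend on $u$ are $e$ and those in $X^0\cup X^1$. No clause mentions both a variable of $\{e\}\cup X^0$ and a variable of $\{u\}\cup X^1$. Hence no chain leads from $u$ to $\{e\}\cup X^0$. Use $\mathcal D^{\mathrm{std}}$ to remove $u$ from the dependency sets of exactly these variables.

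*Step 3: detach the second copy.* Now $D_e=\emptyset$, so $e$ is outer to $u$. Apply Lemma 3 with the literal $\bar e$. The matrix becomes

$$\psi[u:=e,\ X:=X^0]\ \wedge\ \psi[u:=\bar e,\ X:=X^1].$$

It no longer mentions $u$. Use $\mathcal D^{\mathrm{std}}$ to remove $u$ from the dependency sets of $X^1$.

*Step 4: fold.* Add an existential variable $c$ with $D_c=\{u\}$ and define $c\leftrightarrow(u\leftrightarrow e)$. The variables of $X$ do not occur in the matrix, and they still have their original dependency sets. So Lemma 2 lets us define

$$x\leftrightarrow\mathrm{ite}(c,x^0,x^1)\qquad(x\in X).$$

Let $C\in\psi$. From $c$ and $\bar C$, unit propagation falsifies $C[u:=e,X:=X^0]$. From $\bar c$ and $\bar C$, it falsifies $C[u:=\bar e,X:=X^1]$. Thus ATA adds $\bar c\vee C$, then $c\vee C$, then $C$. This restores $\psi$.

*Step 5: extract $w'$.* Let $e_l=l[u:=e]$. The variables $e,w^0,w^1$ have dependency sets contained in $D_w\setminus\{u\}$. So we can add $w'$ with this dependency set and define

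$$w'\leftrightarrow\mathrm{ite}(e_l,w^0,w^1).$$

When $l$ is true, $c$ and $e_l$ are equal, and hence so are $w$ and $w'$. This argument involves seven variables, so a constant number of ATA steps adds the two required clauses. Delete all auxiliary clauses. ∎

The lemma returns $\psi$ unchanged, so repeated use does not cause the matrix to grow exponentially.

**Theorem 5.** DQRAT($\mathcal D^{\mathrm{std}}$) p-simulates IndExtQURes. A refutation of size $s$, counting the input formula, is translated into one with $O(s^2)$ steps.

*Proof.* We keep the input clauses and all clauses derived so far in the matrix, with the dependency sets of the given refutation. Resolution and weakening are ATA steps, and adding a variable is a BPM step. For (Red) we apply UR and then restore the premise by ATA.

Consider an (IndExt) step with $\alpha=l_1\wedge\dots\wedge l_r$. Define $z_0\leftrightarrow\neg(y_1\wedge y_2)$ with $D_{z_0}=D_{y_1}\cup D_{y_2}$. For $i=1,\dots,r$, Lemma 4 gives a variable $z_i$ with

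$$l_i\to(z_i\leftrightarrow z_{i-1}),\qquad D_{z_i}=D_{z_{i-1}}\setminus\{\mathrm{var}(l_i)\}.$$

If $z_{i-1}$ does not depend on $\mathrm{var}(l_i)$, we take $z_i=z_{i-1}$. Now $D_{z_r}=D_v$, so we can define $v\leftrightarrow z_r$. Under $\alpha$, unit propagation passes values from $z_0$ to $v$. Hence ATA adds the clauses of the (IndExt) step.

The matrix always has size $O(s)$, and Lemma 4 is used at most $s$ times. ∎

**Corollary 6.** For every dependency scheme $\mathcal D$ with $\mathcal D^{\forall\mathrm{pure}}\subseteq\mathcal D\subseteq\mathcal D^{\mathrm{std}}$, the system DQRAT($\mathcal D$) is p-equivalent to IndExtQURes. In particular this holds for Blinkhorn's DQRAT.

*Proof.* Every $\mathcal D^{\mathrm{std}}$ step is a $\mathcal D$ step, and every $\mathcal D$ step is a $\mathcal D^{\forall\mathrm{pure}}$ step. Apply Theorems 5 and 1(a). ∎

### 3.3 Separation from the Trivial Scheme

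We now show that some dependency scheme is needed, by giving a weaker semantics that all the other rules respect.

**Definition 7.** A *weak model* of $\Pi\phi$ is a non-empty set $T$ of assignments to all variables of $\Pi$, each satisfying $\phi$, with the following property. For every $\tau\in T$ and every universal $u$, the set $T$ contains a *$u$-flip* of $\tau$. This is an assignment that differs from $\tau$ on $u$ and agrees with $\tau$ on every variable that does not depend on $u$.

**Lemma 8.** Every rule of DQRAT($\mathcal D^{\mathrm{trv}}$) preserves the existence of a weak model.

*Proof.* Let $T$ be a weak model. It remains one after ATA, Del, and any enlargement of dependency sets. It also remains one after UR: an assignment and its $\mathrm{var}(l)$-flip agree on $C$, and one of them falsifies $l$. For BPM, extend the assignments in $T$ by both values of each new universal variable and by $0$ for each new existential variable.

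For the two RAT rules, call $\tau$ *safe* if it satisfies $O_l(B)$ for every $B\in\phi$ containing $\bar l$. Making $l$ true in a safe assignment falsifies no clause of $\phi$.

*RAT$_\exists$.* By the side condition, every $\tau\in T$ that falsifies $C\vee l$ is safe. Make $l$ true in all safe members of $T$. The resulting assignments satisfy the new matrix. The new value of $l$ is a function of the old values of variables outer to $\mathrm{var}(l)$. If $u\notin D_l$, a $u$-flip changes none of these values. So flips remain flips.

*RAT$_\forall$.* Let $u=\mathrm{var}(l)$. Safety is determined by variables other than $u$ that are outer to $u$. None of them depends on $u$, so $u$-flips preserve safety and unsafety. Let $T'$ consist of

- the unsafe members of $T$, and
- the assignments $\tau[u:=0]$ and $\tau[u:=1]$ for every safe $\tau\in T$ that falsifies $l$.

A member of $T$ that falsifies $C$ satisfies $l$, so it is safe by the side condition. Hence assignments of the first kind satisfy $C\wedge\phi$. Those of the second kind do too, because $\tau$ satisfies $C\vee l$, falsifies $l$ and is safe. We also have:

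$(*)$ If $\rho\in T$, $\rho'\in T$ is a $u$-flip of $\rho$, and $b\in\{0,1\}$, then $T'$ contains $\rho[u:=b]$ or $\rho'[u:=b]$.

Indeed, if both are unsafe, take the one in which $u$ has value $b$. If both are safe, take the one that falsifies $l$. In particular $T'$ is non-empty.

Clearly $T'$ has $u$-flips. Let $v\neq u$ be universal and let $\sigma\in T'$ arise from $\tau\in T$. Let $\rho\in T$ be a $v$-flip of $\tau$, so that $\rho(u)=\tau(u)$.

If no variable outer to $u$ depends on $v$, then $\rho$ is safe exactly when $\tau$ is. So $\rho[u:=\sigma(u)]$ lies in $T'$, and it is a $v$-flip of $\sigma$.

Otherwise, by the definition of "outer", every existential variable that depends on $u$ also depends on $v$. Then a $u$-flip $\rho'$ of $\rho$ agrees with $\rho$ on $v$, and on all variables other than $u$ that do not depend on $v$. Both $\rho[u:=\sigma(u)]$ and $\rho'[u:=\sigma(u)]$ therefore satisfy the conditions for a $v$-flip of $\sigma$. By $(*)$, one of them lies in $T'$. ∎

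**Theorem 9.** DQRAT($\mathcal D^{\mathrm{trv}}$) is incomplete for DQBF.

*Proof.* We use the formula that shows Q-resolution to be incomplete for DQBF [2]. Up to negating variables it is a CNF for

$$\forall u\,\forall v\ \exists x(u)\ \exists y(v)\quad (x\oplus y)\leftrightarrow(u\wedge v).$$

It is false, since summing $f_x(u)\oplus f_y(v)=u\wedge v$ modulo 2 over the four universal assignments gives $0=1$.

The set of all satisfying assignments of the matrix is a weak model. To flip $u$, keep $v$ and $y$ and adjust $x$. Flipping $v$ is symmetric. A matrix with the empty clause has no weak model, so by Lemma 8 there is no refutation. ∎

## 4 P-Equivalence with QRAT and G

A linear prefix cannot record the dependency sets created by independent extension, so QRAT cannot follow an IndExtQURes refutation line by line. Instead we build a QBF in which the existential player claims values for the extension variables at one universal assignment. The universal player may challenge the claim, one proof step at a time. QRAT can derive this QBF and then use the given refutation to win the challenge.

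Throughout, $\pi$ is an IndExtQURes refutation of the QBF $\Phi=Q_1x_1\dots Q_nx_n\,\phi$.

### 4.1 Closed Derivations

We first eliminate the use of the input formula from $\pi$.

**Definition 10.** A *closed derivation* starts with a set $Y$ of universal variables, no existential variables and no clauses. Each *stage* does one of the following.

- (E) It introduces an existential variable $z$ with the clauses of $z\leftrightarrow f$. Here $f$ is a function of at most three earlier variables, whose dependency sets are contained in $D_z$.
- (C) It introduces an existential variable $z$ with the clauses of $l\to(z\leftrightarrow w)$. Here $w$ is existential, $l$ is universal and $D_z=D_w\setminus\{\mathrm{var}(l)\}$.
- (R) It adds a resolvent or a weakening of earlier clauses.
- (U) It applies (Red) to an earlier clause.

An (IndExt) step splits into such stages exactly as in the proof of Theorem 5. Closed derivations can also carry out short proofs.

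**Lemma 11.** Suppose a closed derivation contains the clauses $\psi$. Let $u\in Y$, let $c$ be a literal with $u\notin D_c$, and let $X$ be the set of existential variables of $\psi$ that depend on $u$. With polynomially many stages in $|\psi|$ we can derive $\psi[u:=c,X:=X^*]$, where $D_{x^*}=(D_x\setminus\{u\})\cup D_c$.

*Proof.* For $x\in X$, use (C) to introduce $x^0$ and $x^1$ with $\bar u\to(x^0\leftrightarrow x)$ and $u\to(x^1\leftrightarrow x)$. For each clause $C$ of $\psi[u:=0,X:=X^0]$, derive $u\vee C$ by (R) and then $C$ by (U). Obtain $\psi[u:=1,X:=X^1]$ symmetrically. Define $x^*\leftrightarrow\mathrm{ite}(c,x^1,x^0)$ and derive each required clause by cases on $c$. ∎

**Lemma 12.** From $\pi$ we can compute in polynomial time a closed derivation, variables $y_1,\dots,y_n\in Y$, and existential literals $w_1,\dots,w_n$ with $D_{w_i}=\{y_1,\dots,y_{i-1}\}$, such that the clauses of the derivation give a short proof of

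$$\bigwedge_{Q_i=\forall}(y_i\leftrightarrow w_i)\ \to\ \neg\phi(y_1,\dots,y_n).$$

*Proof.* Let $Y$ consist of $y_1,\dots,y_n$ and the universal variables that $\pi$ adds. Define $t_n\leftrightarrow\phi(y_1,\dots,y_n)$ gate by gate, with $D_{t_n}=\{y_1,\dots,y_n\}$. For $i=n,\dots,1$, use (C) to introduce $t_i^0$ and $t_i^1$ with

$$\bar y_i\to(t_i^0\leftrightarrow t_i),\qquad y_i\to(t_i^1\leftrightarrow t_i).$$

If $Q_i=\exists$, define $t_{i-1}\leftrightarrow t_i^0\vee t_i^1$ and put $w_i=t_i^1$. If $Q_i=\forall$, define $t_{i-1}\leftrightarrow t_i^0\wedge t_i^1$ and put $w_i=\neg t_i^1$. In both cases let $D_{t_{i-1}}=\{y_1,\dots,y_{i-1}\}$. Thus $t_i$ is the value of the evaluation game after $i$ moves, and $w_i$ is an optimal $i$th move.

Let $\Delta$ be the set of clauses so far. For each $i$, a case analysis on five variables shows that $\Delta$ implies $(y_i\leftrightarrow w_i)\to(t_i\leftrightarrow t_{i-1})$. It also implies $t_i\to t_{i-1}$ if $Q_i=\exists$, and $t_{i-1}\to t_i$ if $Q_i=\forall$. Chaining these facts gives short proofs from $\Delta$ of

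$$t_0\wedge\bigwedge_{Q_i=\exists}(y_i\leftrightarrow w_i)\ \to\ \phi(y),\tag{1}$$

$$\bar t_0\wedge\bigwedge_{Q_i=\forall}(y_i\leftrightarrow w_i)\ \to\ \neg\phi(y).\tag{2}$$

By (2), it remains to derive the clause $\bar t_0$.

Go through the indices $i$ with $Q_i=\exists$ in increasing order. Starting from $\Delta$, apply Lemma 11 to the latest copy of $\Delta$, with $u=y_i$ and with $c$ the latest copy of $w_i$. By induction, the latest copy of any $w_j$ depends only on variables $y_h$ with $h<j$ that have not yet been substituted. So the lemma applies at step $i$, and the copy of $w_i$ is unchanged from that step onwards. No copy is larger than $\Delta$.

We end with an instance $\theta(\Delta)$. The substitution $\theta$ fixes $t_0$, because $D_{t_0}=\emptyset$, and it fixes each $y_j$ with $Q_j=\forall$. For $Q_i=\exists$ we have $\theta(y_i)=\theta(w_i)$, and this literal depends only on variables $y_j$ with $j<i$ and $Q_j=\forall$.

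Identify each universal $x_j$ with $y_j$. Introduce each existential $x_i$ by (E), as a copy of $\theta(w_i)$ with the dependency set that $x_i$ has in $\Phi$. Applying $\theta$ to the proof of (1), we derive $\bar t_0\vee C$ for every $C\in\phi$.

Now replay $\pi$ with $\bar t_0$ added to every clause. Reductions remain valid because $D_{t_0}=\emptyset$. An existential variable that $\pi$ adds without a definition is introduced by (E) as a constant, with its prescribed dependency set. The last clause is $\bar t_0$. ∎

### 4.2 Local Soundness

Fix this closed derivation and let it have $m$ stages. Let $V_k$ consist of $Y$ and the variables introduced in the first $k$ stages.

To stage $k$ we attach an assignment $u_k:=b_k$ to one variable of $Y$. For a (C) stage it satisfies $l$. For a (U) stage it falsifies the reduced literal. For the other stages it is arbitrary.

A *$k$-point* $p$ is a tuple of literals and constants indexed by $V_k$. Its entries belong to the QRAT proof that we are going to build. We write $p^-$ for its restriction to $V_{k-1}$. A *companion* of $p$ is a $(k-1)$-point $p'$ with $p'(u_k)=b_k$ and $p'(y)=p(y)$ for all other $y\in Y$.

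The clause set $\mathrm{Link}_k(p,p')$ depends on the kind of stage $k$:

- for (E), it says that $p(z)$ equals $f$ applied to the corresponding entries of $p$;
- for (C), it says $p(z)\leftrightarrow p'(w)$;
- for (R) and (U), it is empty.

The formula $\mathrm{Good}_k(p,q)$ says two things. First, $p$ and $q$ satisfy all clauses of the first $k$ stages. Second, for each existential $z\in V_k$, if $p$ and $q$ agree on $D_z$ then they agree on $z$. Note that $\mathrm{Good}_0$ is the empty conjunction.

**Lemma 13.** Let $p,q$ be $k$-points with companions $p',q'$. There is a short proof of $\mathrm{Good}_k(p,q)$ from $\mathrm{Link}_k(p,p')$, $\mathrm{Link}_k(q,q')$ and the formulas $\mathrm{Good}_{k-1}(r,r')$ for all $r,r'\in\{p^-,p',q^-,q'\}$.

*Proof.* Given $\mathrm{Good}_{k-1}(p^-,q^-)$, only the clauses and the variable of stage $k$ need attention. We check the clauses for $p$; the argument for $q$ is the same.

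(E) The new clauses hold by the link. If $p$ and $q$ agree on $D_z$, then they agree on the arguments of $f$, and hence on $z$.

(C) If $p$ satisfies $l$, then $p^-$ and $p'$ agree on $Y$. So $p(w)=p'(w)=p(z)$, and the new clauses hold. If $p$ and $q$ agree on $D_z=D_w\setminus\{u_k\}$, then $p'$ and $q'$ agree on $D_w$. So $p(z)=p'(w)=q'(w)=q(z)$.

(R) The point $p$ satisfies the premises, and hence the conclusion.

(U) The companion $p'$ satisfies the premise $C\vee l$ and falsifies $l$, so it satisfies $C$. No variable of $C$ depends on $u_k$. So $p^-$ and $p'$ agree on all variables of $C$. ∎

### 4.3 Towers

From now on we work in QRAT. The next lemma is the expansion technique of [11], and it is our only use of EUR.

**Lemma 14.** Let $\chi$ be a subset of the matrix, let $u$ be universal and let $b\in\{0,1\}$. Let $X$ be a set of existential variables right of $u$ that includes all such variables of $\chi$. Then QRAT can add $\chi[u:=b,X:=X']$ to the matrix, where each $x'$ is fresh and placed immediately right of $x$.

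*Proof.* By symmetry let $b=0$. Define $x'\leftrightarrow x$ for $x\in X$. By ATA add $C[X:=X']$ for every $C\in\chi$ that does not contain $\bar u$. Delete the definitions.

Every existential variable right of $u$ in these copies belongs to $X'$, and so occurs only in the copies. No copy contains $\bar u$. Hence EUR removes $u$ from each of them. If a clause was its own copy, restore it afterwards by ATA. ∎

We place fresh universal variables $s_m,\dots,s_1$ in the prefix, in this order from left to right.

**Definition 15.** A *tower of height $k$* on a $k$-point $p$ is a clause set $T_k(p)$ of the following form. $T_0(p)$ is empty. For $k\ge1$,

$$T_k(p)=\mathrm{Link}_k(p,p')\ \wedge\ \bigl(r\leftrightarrow\mathrm{ite}(s_k,p',p^-)\bigr)\ \wedge\ T_{k-1}(r).$$

Here $p'$ is a companion of $p$, all entries of $p$ and $p'$ lie left of $s_k$, and $r$ is a $(k-1)$-point of existential variables.

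So a tower has one point at each level $j\le k$, and one companion at each level $j\ge1$. The variable $s_k$ decides whether $p$ or its companion is examined next. All towers share the variables $s_j$, and each has $O(m|V_m|)$ clauses.

**Lemma 16.** For $k\geq1$, QRAT can do the following in polynomially many steps.

(a) *Selection.* Suppose the matrix contains $T_k(p)$, $T_k(q)$ and $r\leftrightarrow\mathrm{ite}(c,p,q)$, where $c$ and $r$ lie left of $s_k$. Then a tower $T_k(r)$ can be added.

(b) *Unfolding.* Suppose the matrix contains $T_k(p)$, with companion $p'$. Then towers $T_{k-1}(r^0)$ and $T_{k-1}(r^1)$ can be added, together with $r^0\leftrightarrow p^-$ and $r^1\leftrightarrow p'$.

*Proof.* (a) The two towers are substitution instances of the same clause set. Consider each entry of a point below level $k$, and each entry of a companion with index outside $Y$. If this entry is $a$ in the first tower and $a'$ in the second, define the entry of the new tower as $\mathrm{ite}(c,a,a')$. Place it immediately left of $s_j$ if it belongs to level $j\geq1$, and at the right end if $j=0$. It then lies right of $c$, $a$ and $a'$, as Lemma 2 requires.

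The entries of a companion indexed by $Y$ are determined by its point, so they satisfy the same relation. Each clause of the new tower now follows by cases on $c$ from the corresponding clauses of the given towers.

(b) Apply Lemma 14 to $(r\leftrightarrow\mathrm{ite}(s_k,p',p^-))\wedge T_{k-1}(r)$, once with $s_k:=0$ and once with $s_k:=1$. The entries of $p$ and $p'$ lie left of $s_k$ and are not renamed. Each renamed variable keeps its position relative to the $s_j$. ∎

### 4.4 The Simulation

**Theorem 17.** There is a polynomial-time algorithm that maps an IndExtQURes refutation of a QBF $\Pi\phi$ to a string $\Pi'$ of quantifiers over fresh variables and a QRAT refutation of $\Pi\,\Pi'\phi$ that never changes the prefix.

*Proof.* We insert fresh variables as we go, always to the right of $\Pi$. At the end we collect them in $\Pi'$ and declare them all at the start. This is harmless, because the side conditions we use concern only the relative order of variables occurring in the clauses.

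*Phase 0: move the formula to the right of $\Pi$.* For $i=n,\dots,1$, insert a fresh variable $\hat x_i$ with quantifier $Q_i$ immediately right of $\Pi$.

If $Q_i=\exists$, define $\hat x_i\leftrightarrow x_i$ and derive the renamed matrix. If $Q_i=\forall$, apply Lemma 14 to the matrix with $x_i:=0$ and with $x_i:=1$. This gives copies $x^0,x^1$ of each existential variable $x$ of the matrix right of $x_i$. Next to these copies define $x^*\leftrightarrow\mathrm{ite}(\hat x_i,x^1,x^0)$. By cases on $\hat x_i$, derive the matrix with $\hat x_i$ in place of $x_i$ and $x^*$ in place of $x$. In both cases delete all other clauses.

We end with a renamed copy of $\Phi$ lying to the right of $\Pi$. We call its variables $x_1,\dots,x_n$ again.

*Phase 1: build towers.* Append $s_m,\dots,s_1$ to the prefix. For $j=1,\dots,n$, insert a fresh universal copy $Y^j$ of $Y$ immediately left of $x_j$. Insert a further copy $Y^{n+1}$ immediately left of $s_m$. *Gap $j$* is the space between $Y^j$ and $x_j$, or between $Y^{n+1}$ and $s_m$ if $j=n+1$.

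Fix $j$. By induction on $k$ we derive a tower $T_k(p)$ such that

- the entries of $p$ indexed by $Y$ are the variables $Y^j$,
- the other entries of $p$ are existential variables in gap $j$, and
- all existential variables of the tower lie right of $Y^j$.

There is nothing to do for $k=0$. Given $T_{k-1}(p)$, apply Lemma 14 to it, setting the copy of $u_k$ in $Y^j$ to $b_k$. This yields a tower $T_{k-1}(p')$ whose point has its existential entries in gap $j$.

If stage $k$ introduces a variable, define a corresponding variable at the end of gap $j$ as $\mathrm{Link}_k$ prescribes. We now have a $k$-point $p^+$ extending $p$, with companion $p'$, and the clauses $\mathrm{Link}_k(p^+,p')$. Define $r\leftrightarrow\mathrm{ite}(s_k,p',p)$ immediately right of $s_k$. If $k>1$, obtain $T_{k-1}(r)$ by selection. Together these clauses form $T_k(p^+)$.

Call the final towers $T_m(p^1),\dots,T_m(p^{n+1})$.

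*Phase 2: play against $\Phi$.* We choose existential literals $a_1,\dots,a_n$. For $j=1,\dots,n+1$ in order, do the following.

1. For each $i<j$, use Lemma 3 to substitute $a_i$ for the copy of $y_i$ in $Y^j$.
2. If $j\le n$ and $Q_j=\exists$, put $a_j=x_j$.
3. If $j\le n$ and $Q_j=\forall$, put $a_j=p^j(w_j)$ and use Lemma 3 to substitute it for $x_j$.

Each substituted literal lies left of the variable it replaces, so Lemma 3 applies. The matrix now contains $\phi(a_1,\dots,a_n)$ and towers $T_m(p^j)$ with $p^j(y_i)=a_i$ for $i<j$.

Assume $\mathrm{Good}_m(p^i,p^j)$ for all $i,j$, and put $p=p^{n+1}$. If $Q_j=\forall$, then $p$ and $p^j$ agree on $D_{w_j}=\{y_1,\dots,y_{j-1}\}$. Hence

$$p(w_j)=p^j(w_j)=a_j=p(y_j).$$

Also $p$ satisfies all clauses of the closed derivation. Lemma 12 then gives $\neg\phi(a_1,\dots,a_n)$, a contradiction. This is a short proof, so QRAT derives

$$\bigvee_{i,j}\neg\mathrm{Good}_m(p^i,p^j).$$

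*Phase 3: descend.* Suppose we have at most $\max(n+1,4)$ towers of height $k\ge1$, and have derived that some pair of their points violates $\mathrm{Good}_k$.

All these points lie left of $s_k$. Immediately left of $s_k$, define a circuit that finds the first violating pair. Define the two members $p,q$ of that pair from the given points by chains of $\mathrm{ite}$ gates. A short proof gives $\neg\mathrm{Good}_k(p,q)$. Selection along the two chains gives towers $T_k(p)$ and $T_k(q)$.

Unfold both towers. We obtain four towers of height $k-1$, on points equivalent to $p^-,p',q^-,q'$. By Lemma 13 we derive that some pair of these points violates $\mathrm{Good}_{k-1}$.

After $m$ rounds we have derived that some pair violates $\mathrm{Good}_0$. Since $\mathrm{Good}_0$ is identically true, this yields the empty clause.

The phases use polynomially many tower operations and short proofs. Every tower has $O(m|V_m|)$ clauses, however it was obtained. So the whole construction takes polynomial time. ∎

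**Corollary 18.** On QBFs, the systems QRAT, G, IndExtQURes and DQRAT($\mathcal D$), for $\mathcal D^{\forall\mathrm{pure}}\subseteq\mathcal D\subseteq\mathcal D^{\mathrm{std}}$, are all p-equivalent.

*Proof.* G p-simulates QRAT by Theorem 1(c). QRAT p-simulates IndExtQURes by Theorem 17. IndExtQURes p-simulates G by Theorem 1(b). Corollary 6 covers the remaining systems. ∎

The equivalence of G with IndExtQURes and DQRAT does not depend on any convention for QRAT. It uses Theorem 1(c) only for a fixed prefix, together with a short G proof of $\Pi\phi\longrightarrow\Pi\,\Pi'\phi$.

For QRAT itself the convention matters. If fresh variables must be existential, then QRAT on purely existential formulas is DRAT, which extended resolution p-simulates [13]. So that version can p-simulate G only if extended resolution p-simulates G on propositional formulas.

## 5 Long-Distance Q-Resolution

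Fix a QBF $\Phi=Q_1x_1\dots Q_nx_n\,\phi$ and let $\mathcal D=\mathcal D^{\forall\mathrm{pure}}(\Phi)$. The system LD-Q($\mathcal D^{\forall\mathrm{pure}}$)-Res [9, 16] derives clauses from $\phi$ by two rules.

- A literal on a universal variable $u$ may be removed from a clause that has no existential variable $x$ with $(u,x)\in\mathcal D$.
- Two clauses may be resolved on an existential variable $x$, unless they contain opposite literals on a universal variable $u$ with $(u,x)\in\mathcal D$.

Derived clauses may contain both $u$ and $\bar u$. We also allow a line to be repeated.

Let $a$ be an assignment. An *$i$-refutation* for $a$ is a derivation of the empty clause by these rules, with the same fixed $\mathcal D$, in which every line is an ancestor of the last. Its axioms arise from clauses of $\phi$ whose literals on $x_1,\dots,x_i$ are all false under $a$, by deleting those literals.

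The next lemma is the normality property from [9]. We prove it by a line-by-line invariant, which makes it easy to formalise.

**Lemma 19.** If $u=x_i$ is universal, then at most one of $u,\bar u$ occurs in an $(i-1)$-refutation.

*Proof.* All existential variables of the refutation lie in $S_u$. We use the sets $L(u)$ and $L(\bar u)$ computed in $\Phi$. The *type* of a line $C$ is the set of literals on $u$ that occur in the axioms from which $C$ is derived. We show by induction that the type has at most one element, and that the following hold.

(i) If the type is empty, then for distinct existential literals $p,q\in C$ and $l\in\{u,\bar u\}$, $\bar p\in L(l)$ implies $q\in L(l)$.

(ii) If the type is $\{l\}$, then every existential literal $p\in C$ lies in $L(l)$. If moreover $l\notin C$, then $\bar p\notin L(\bar l)$ for all these $p$.

Axioms satisfy this by the definition of $L$. Suppose $l$ is reduced from a line of type $\{l\}$. Every existential literal $p$ of the line has $p\in L(l)$ and $(u,\mathrm{var}(p))\notin\mathcal D$, so $\bar p\notin L(\bar l)$. Other reductions and repetitions preserve the invariant trivially.

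Now resolve $A\vee x$ with $B\vee\bar x$, where $x$ is a literal. Up to symmetry there are four cases.

- *Both types are empty.* The new case of (i) is $p\in A$ and $q\in B$, or the reverse. From $\bar p\in L(l)$ we get $x\in L(l)$, and then $q\in L(l)$.
- *The types are $\{l\}$ and $\emptyset$.* We have $x\in L(l)$, so (i) puts all existential literals of $B$ in $L(l)$. If $l$ is absent from the resolvent, then $\bar x\notin L(\bar l)$ by (ii). By (i), no existential $q\in B$ then has $\bar q\in L(\bar l)$.
- *Both types are $\{l\}$.* Property (ii) is inherited from the premises.
- *The types are $\{l\}$ and $\{\bar l\}$.* Then $x\in L(l)$ and $\bar x\in L(\bar l)$, so $(u,\mathrm{var}(x))\in\mathcal D$. The second part of (ii) forces $l\in A$ and $\bar l\in B$. So this step is not allowed.

Every literal on $u$ in the refutation comes from an axiom, and hence belongs to the type of the last line. ∎

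**Theorem 20.** IndExtQURes p-simulates LD-Q($\mathcal D^{\forall\mathrm{pure}}$)-Res, even if $\alpha$ must be empty in every (IndExt) step.

*Proof.* After removing unused lines, the given refutation is a $0$-refutation $\pi_0$. Given $a$, we compute $\pi_i$ from $\pi_{i-1}$ as follows.

Suppose $x_i$ is existential, and let $t$ be its literal that is true under $a$. Drop all lines containing $t$. Replace each other line, in order, by a subclause without $\bar t$:

- An axiom loses $\bar t$.
- A resolution on $x_i$ becomes a repetition of the premise with pivot literal $\bar t$.
- Any other step is applied to the new premises if they still contain the literals that it removes. Otherwise it becomes a repetition of a premise that does not.

The premises used here have not been dropped, and the side conditions pass to subclauses. Finally remove unused lines.

Suppose $x_i$ is universal. By Lemma 19 at most one literal on $x_i$ occurs in $\pi_{i-1}$. Let $h_i$ be the value that falsifies it, or $0$ if there is none. Delete the literal everywhere, turning its reductions into repetitions.

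Each $h_i$ is computed from $a(x_1),\dots,a(x_{i-1})$ by a circuit that we can construct in polynomial time. If $a(x_i)=h_i$ for every universal $x_i$, then by induction each $\pi_i$ is an $i$-refutation for $a$. In particular $\pi_n$ has an axiom, so $a$ falsifies a clause of $\phi$.

This argument, including Lemma 19, consists of inductions over lines and over rounds. All the objects in it are polynomial-time computable, and all the induction hypotheses are polynomial-time predicates. The sets $L(l)$ can be supplied as input, and only their closure conditions and their relation to $\mathcal D$ are used. So the argument can be carried out in the theory PV. By Cook's theorem [10], propositional translations of PV theorems have extended Frege proofs constructible in polynomial time. Fixing all inputs except $a$, we obtain a short proof from $\phi$ of

$$\bigvee_{Q_i=\forall}d_i,\qquad\text{where }d_i\leftrightarrow(x_i\oplus h_i).$$

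We finish as in [4]. Introduce the circuits for the $h_i$ and $d_i$ by ordinary extension, building constants from a fresh variable with empty dependency set. Then $h_i$, and every $d_j$ with $j<i$, depend only on universal variables left of $x_i$.

Write the derived clause as $R\vee d_i$ with $i$ largest. Resolve with the definition of $d_i$ to get $R\vee x_i\vee h_i$ and $R\vee\bar x_i\vee\bar h_i$. Reduce $x_i$ in both and resolve on $h_i$ to get $R$. Repeating this gives the empty clause. ∎

## 6 Practical Implications

A checker for Blinkhorn's rules can already certify, with polynomial overhead, everything that IndExtQURes can. With $\mathcal D^{\mathrm{rrs}}$ available, Lemma 4 even has a proof without RAT$_\forall$. After defining the copies $X^0$ and $X^1$, replace the matrix by the clauses

$$u\vee C\quad\text{for }C\in\psi[u:=0,X:=X^0],\qquad\qquad\bar u\vee C\quad\text{for }C\in\psi[u:=1,X:=X^1].$$

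No resolution path leads from $\bar u$ to $X^0$, or from $u$ to $X^1$. So $\mathcal D^{\mathrm{rrs}}$ makes all copies independent of $u$. Defining $x\leftrightarrow\mathrm{ite}(u,x^1,x^0)$ then restores $\psi$, and $w^0$ or $w^1$ serves as $w'$.

Our simulation takes quadratically many steps, whereas the one in [9] takes linearly many. So $\mathcal D^{\forall\mathrm{pure}}$ may well remain useful in a checker. We have not implemented either of our translations, and the one in Theorem 17 is unlikely to be practical as it stands.

## 7 Conclusion

DQRAT matches IndExtQURes with any scheme from $\mathcal D^{\mathrm{std}}$ to $\mathcal D^{\forall\mathrm{pure}}$, and it is incomplete with the trivial scheme. On QBFs these systems coincide with G, and with QRAT when fresh universal variables are allowed. All of them p-simulate LD-Q($\mathcal D^{\forall\mathrm{pure}}$)-Res.

We leave two questions open. The first is whether the quadratic overhead in Theorem 5 can be reduced. The second concerns the implication-free schemes [3]. Theorem 5 shows that DQRAT with any of them p-simulates IndExtQURes, but we have not addressed the converse.
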